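\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\af}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Kuramoto model on graphs with general coupling.\\
Stability of partially locked states and the onset of synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}
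\begin{document}
\maketitle

\begin{abstract}
Past the transition to synchrony, a population of phase oscillators is expected to settle in a partially locked state. The known proofs that such states are stable concern all-to-all coupling through a pure sine, and rely on an algebraic structure that any higher harmonic destroys. We prove that linear stability implies nonlinear asymptotic stability for an arbitrary smooth coupling function and a general graph limit, provided the mean field at each node has a single nondegenerate maximum and minimum. We then verify linear stability for even unimodal frequency distributions. For sinusoidal coupling on an undirected graph, it is equivalent to nondegenerate minimality of an explicit functional. On a connected graph with nonnegative weights, this yields a stable partially locked state at every coupling strength above the transition point, and the state persists under small changes of the coupling function and of the graph. Finally, for coupling with a small negative second harmonic, we prove that a stable branch leaves the transition point with order parameter proportional to $K-K_c$, as predicted by Daido, rather than to $\sqrt{K-K_c}$.
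\end{abstract}

\section{Introduction}

A large network of weakly interacting limit cycle oscillators can be reduced to equations for the phases alone \cite{Kur84}:
\begin{equation}\label{KM}
\dot\theta_i=\omega_i+\frac Kn\sum_{j=1}^nW_{nij}\,\Gamma(\theta_j-\theta_i),\qquad i=1,\dots,n.
\end{equation}
Here $\theta_i\in\T=\R/2\pi\mathbb Z$, the frequencies $\omega_i$ are sampled from a density $g$, and $(W_{nij})$ is the weight matrix of a graph. The coupling function $\Gamma$ produced by the reduction is a general periodic function. We refer to \eqref{KM} as the Kuramoto model (KM).

Kuramoto studied the case $\Gamma=\sin$, $W_{nij}=1$, with $g$ even and unimodal. He predicted that for $K>2/(\pi g(0))$ the population splits in two. Oscillators with small frequencies lock to the mean field, and the others keep drifting. The stability of this \emph{partially locked state} (PLS) became a central problem of the subject \cite{Str00}. The state is a singular measure, and its linearization has continuous spectrum on the imaginary axis \cite{MS07}. Relaxation can therefore take place only in a weak sense, by Landau damping. The incoherent state and the vicinity of the transition were treated in \cite{Chi15,Die16,FGG16}. Nonlinear stability of the PLS was proved by Dietert, Fernandez, and G\'erard-Varet \cite{DFG18} for analytic $g$, and by Dietert \cite{Die17} in Sobolev regularity; see the review \cite{DF18}.

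These proofs for the PLS use the sine in an essential way. When $\Gamma$ has one harmonic, the positive Fourier modes of the distribution satisfy a closed system, and the PLS is a regular object in a norm that sees only these modes. The same structure underlies the Ott--Antonsen reduction \cite{OA08}. A second harmonic, however small, removes it, and it also changes the transition. Using the self-consistency equation, Daido \cite{Dai94,Dai96} found that the order parameter generically grows like $K-K_c$, and not like Kuramoto's $\sqrt{K-K_c}$. Crawford \cite{Cra95} obtained the same scaling from amplitude expansions. Center manifold computations \cite{CN11,Chi17} also give it, but the existence of the center manifold is assumed in this case (see \cite{Chi17}). To our knowledge, nonlinear stability of a state containing both locked and drifting oscillators has not been proved for any $\Gamma$ with more than one harmonic.

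For the KM with $\Gamma=\sin$ on a convergent family of graphs, Chiba and Medvedev \cite{CM1} showed that the incoherent state loses linear stability at
\begin{equation}\label{Kc}
K_c=\frac{2}{\pi g(0)\zeta},
\end{equation}
where $\zeta$ is the largest eigenvalue of the integral operator defined by the graph limit. They analyzed the bifurcation in \cite{CM2}. Away from the transition, there are results for fully locked states \cite{BH25}, and for rings within the Ott--Antonsen reduction \cite{OWL14}.

In this paper, we develop a stability theory for PLSs that requires neither the sine nor the complete graph. The main result, Theorem~\ref{thm.main}, says that a linearly stable PLS is asymptotically stable, with decay $t^{-\beta}$ for every $\beta<3$. Theorems~\ref{thm.var} and \ref{thm.allK} verify linear stability on graphs, at every $K>K_c$, for the sine and for all nearby coupling functions. Theorem~\ref{thm.daido} treats $\Gamma(\theta)=\sin\theta+b\sin2\theta$ with small $b<0$. It gives a stable branch whose local order parameter satisfies
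\begin{equation}\label{daido}
r(x)=\frac{3\pi^3g(0)^2(1-2b)}{16\,|b|\,m_g\int\Phi^3}\;\frac{K-K_c}{K_c}\,\Phi(x)+o(K-K_c),
\qquad m_g=\int_\R\frac{g(0)-g(\omega)}{\omega^2}\,d\omega,
\end{equation}
where $\Phi>0$ is the $L^2$-normalized eigenfunction for $\zeta$.

Like other proofs of Landau damping \cite{MV11,FR16,FGG16,Die17}, ours is a bootstrap on a Volterra equation for the mean field. The new ingredient is an estimate for one population driven by a decaying field (Proposition~\ref{prop}). It is proved along characteristics. For drifting oscillators we use an angle variable and control the echoes uniformly as the period tends to infinity. For locked oscillators, and at the border between the two groups, we use the fact that the phase increases with the frequency.

Section~\ref{sec.MF} sets up the problem and states the main theorem, which is proved in Sections~\ref{sec.response} and \ref{sec.nonlinear}. Sections~\ref{sec.linear} and \ref{sec.onset} deal with linear stability. Section~\ref{sec.examples} contains examples, and Section~\ref{sec.discuss} discusses the scope of the results.

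\section{The mean field equation}\label{sec.MF}

\subsection{Partially locked states}
Let $I$ be a compact metric space with a Borel probability measure $dx$ of full support, for instance $[0,1]$ or a finite set. Throughout the paper we assume the following, where $\jb s=(1+s^2)^{1/2}$.
\begin{itemize}
\item $W$ is bounded and measurable on $I^2$, and $x\mapsto W(x,\cdot)\in L^1(I)$ is continuous.
\item $\Gamma\in C^\infty(\T)$.
\item $g$ is a smooth probability density with $|g^{(j)}(\omega)|\le C_j\jb\omega^{-2-j}$ for all $j\ge0$.
\end{itemize}
The operator $\W u=\int_IW(\cdot,y)u(y)dy$ is then compact from $L^\infty(I)$ to $C(I)$.

A \emph{population} is a measurable family $f(d\theta,\omega)$, $\omega\in\R$, of probability measures on $\T$. We write
\[
\jb{\varphi,f}=\int_\R\int_\T\varphi(\theta)f(d\theta,\omega)g(\omega)d\omega,\qquad
d(f,\tilde f)=\int_\R d_1\big(f(\cdot,\omega),\tilde f(\cdot,\omega)\big)g(\omega)d\omega,
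\]
where $d_1$ is the Wasserstein distance. The mean field limit of \eqref{KM} (see \cite{CM1,KVM18}) has one population $f(t,x)$ at each $x\in I$:
\begin{equation}\label{MF}
\p_tf+\p_\theta\{(\omega+\mathcal Kf)f\}=0,\qquad
(\mathcal Kf)(\theta,x)=K\int_IW(x,y)\jb{\Gamma(\cdot-\theta),f(y)}\,dy .
\end{equation}
The velocity is Lipschitz in $\theta$ and in $f$. Hence the method of characteristics gives unique global solutions, and $\sup_xd(f,\tilde f)$ grows at most exponentially along two of them.

Call $v\in C^\infty(\T)$ \emph{simple} if it has exactly two critical points, both nondegenerate. For such $v$ put
\[
V=\omega+v,\qquad \omega_-=-\max v,\qquad\omega_+=-\min v,\qquad \mu=\dist(\omega,\{\omega_-,\omega_+\}).
\]
If $\omega\in(\omega_-,\omega_+)$, the oscillator $\dot\theta=V$ is \emph{locked}. It has a sink $\theta_s(\omega)$ and a source $\theta_u(\omega)$. If $\omega\notin[\omega_-,\omega_+]$, it is \emph{drifting}, with mean frequency $\Omega=2\pi/\int_\T V^{-1}d\theta$. Define the population $f_v$ by
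\[
f_v=\delta_{\theta_s(\omega)}\quad\text{(locked)},\qquad f_v=\frac{\Omega\,d\theta}{2\pi V}\quad\text{(drifting)}.
\]

\begin{df}
A PLS is a family $f_*(x)=f_{v_*(\cdot,x)}$ such that $v_*(\cdot,x)$ is simple for every $x\in I$ and $\mathcal Kf_*=v_*+c_*$ for a constant $c_*$.
\end{df}
Such a state is stationary in the frame rotating with speed $c_*$. The map $x\mapsto v_*(\cdot,x)\in C^\infty(\T)$ is automatically continuous.

Some restriction on the perturbations is needed for a decay rate, since rough data mix slowly and mass can be placed on the sources.

\begin{df}
A population $f_0$ is $M$-regular with respect to $v$ if the following hold.
\begin{description}
\item[(R1)] For drifting $\omega$, it has a density that is $C^3$ in $\omega$, and $\int_\T|\p_\omega^jf_0|d\theta\le M(1+\mu^{-j})$ for $j\le3$.
\item[(R2)] For locked $\omega$, $f_0(\cdot,\omega)\le M\int\delta_{\vartheta(\omega)}P(d\vartheta)$. Here $P$ is a probability measure on nondecreasing functions $\vartheta:[\omega_-,\omega_+]\to\R$ of total increment at most $2\pi$.
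\end{description}
\end{df}
This class contains $f_v$, its mollifications in $\theta$ (with the same $M$), and its images under orientation preserving diffeomorphisms of $\T$. It also contains all densities that are bounded together with three $\omega$-derivatives, and it is convex.

\subsection{Linearization and the main theorem}
Let $X^s$ be the flow of $V$. If a small field $w(t,\theta)$ is added to $V$, then, to first order, $\jb{\varphi,f_v}$ changes by $\int_0^tk_v(s)[w(t-s),\varphi]\,ds$, where
\begin{equation}\label{k}
k_v(s)[w,\varphi]=\jb{w\,\p_\theta(\varphi\circ X^s),f_v}.
\end{equation}
We use $\|\cdot\|$ for the norms of $C^{10}(\T)$ and of $\mathcal X=C(I;C^{10}(\T))$. Define operators on $\mathcal X$ by
\[
(\M(s)w)(\theta,x)=K\int_IW(x,y)\,k_{v_*(\cdot,y)}(s)[w(\cdot,y),\Gamma(\cdot-\theta)]\,dy .
\]
They are compact and norm continuous in $s$, and $\int_0^\infty\|\M(s)\|ds<\infty$ by Lemma~\ref{lem.k} below. A hat over a kernel denotes its Laplace transform. Put
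\[
\LL(p)=\mathrm{Id}-\widehat\M(p),\qquad \Re p\ge0 .
\]

Let $\e=\p_\theta v_*$ and let $\one$ be the constant function. Invariance of $f_v$ under $X^s$ gives $\frac d{ds}k_v(s)[1,\varphi]=k_v(s)[v',\varphi]$. Thus $\frac d{ds}\M(s)\one=\M(s)\e$. Since $\M(0)\one=-\e$, we obtain
\begin{equation}\label{rot}
\LL(p)\e=-p\,\widehat\M(p)\one .
\end{equation}
In particular, rotations produce a neutral mode. Linear stability means that this mode is simple and that there are no others with $\Re p\ge0$.

\begin{df}\label{df.stable}
A PLS is linearly stable if $\LL(p)$ is injective for $\Re p\ge0$, $p\neq0$, the kernel of $\LL(0)$ is spanned by $\e$, and $\widehat\M(0)\one$ is not in the range of $\LL(0)$.
\end{df}

\begin{thm}\label{thm.main}
Let $f_*$ be a linearly stable PLS, and let $2<\beta<3$ and $M,\eta>0$. There is $\eps>0$ with the following property. Suppose that, for every $x\in I$, $f_0(x)$ is $M$-regular with respect to $v_*(\cdot,x)$ and $d(f_0(x),f_*(x))\le\eps$. Then there is $\psi(t)$, with $\psi(0)=0$, such that the solution of \eqref{MF}, written in the variable $\theta-c_*t-\psi(t)$, satisfies
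\[
|\dot\psi(t)|+\|\mathcal K(f(t)-f_*)\|\le\eta\jb t^{-\beta},\qquad t\ge0 .
\]
Moreover, $\sup_x|\jb{\varphi,f(t,x)-f_*(x)}|=O(t^{-\beta})$ for every $\varphi\in C^\infty(\T)$.
\end{thm}
When this conclusion holds, we call $f_*$ \emph{asymptotically stable}. Note that $\psi(t)$ has a limit, and that smallness is required only in the weak distance $d$. No symmetry of $g$, $\Gamma$, or $W$ is assumed.

\section{The response of one population}\label{sec.response}

In this section, $v$ ranges over a compact set of simple functions in $C^\infty(\T)$, and $\varphi$ over a bounded set in $C^\infty(\T)$. All estimates are uniform over these sets. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$.

\subsection{The angle variable}
For drifting $\omega$ we use $\Omega$ as a parameter. Define the angle $\alpha\in\T$ by $\theta=\Theta(\alpha,\Omega)$, where $\Theta_\alpha=V(\Theta)/\Omega$ and $\Theta(0,\Omega)$ is the maximum point of $|V|$. Then $\dot\alpha=\Omega$ along the flow, and $f_v=d\alpha/2\pi$.

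Fix a smooth partition of unity on $\{\Omega\ne0\}$ with two kinds of \emph{pieces}. Dyadic pieces are supported in $\rho/2\le|\Omega|\le2\rho$, with $\rho=1,\frac12,\frac14,\dots$. Outer pieces are supported in intervals of length $2$ in $\{|\Omega|\ge1\}$, and for them we set $\rho=1$. Every integral over an outer piece carries a factor $O(\Omega^{-2})$ from $g$. These factors are summable and will be left implicit. We describe $\Omega>0$, the other sign being symmetric, and denote the minimum point of $v$ by $\theta_+$.

On a piece, put
\[
\nu=\Omega/\rho,\qquad D=\p_\nu,\qquad\Lambda=\log(2/\rho),\qquad\ell(\alpha)=\rho+\dist(\alpha,2\pi\mathbb Z).
\]
We write $F\in\mathcal S^a$ if $|\p_\alpha^jD^iF|\lesssim\ell^{a-j}$ for $i+j\le10$.

\begin{lem}\label{lem.angle}
On every piece, $D^i\omega=O(\rho^2)$ for $i\ge1$, and
\[
1/\Theta_\alpha\in\rho^{-1}\mathcal S^2,\qquad w(\Theta)-w(\theta_+)\in\|w\|\rho\,\mathcal S^{-1}\quad(w\in C^{10}).
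\]
At fixed $\theta$, $|D^i\alpha|\lesssim\ell(\alpha)$ for $i\geq1$. On dyadic pieces, $\mu\asymp\rho^2$.
\end{lem}
\begin{proof}
For $\rho=1$ all derivatives involved are bounded. Consider a dyadic piece. We have $V\asymp\mu+\dist(\theta,\theta_+)^2$, so
\[
\Omega\asymp\mu^{1/2},\qquad\p_\mu\Omega=\frac{\Omega^2}{2\pi}\int V^{-2}d\theta\asymp\mu^{-1/2},\qquad|\p_\mu^i\Omega|\lesssim\mu^{1/2-i}.
\]
This proves the claims about $\mu$ and $\omega$.

By the Morse lemma, $v=\min v+c(1+\cos\xi)$ in a smooth coordinate $\xi$ on $\T$. Let $\epsilon^2=\mu/(\mu+2c)$, so that $\epsilon\asymp\rho$ and $D^i\epsilon=O(\rho)$. Define $\gamma\in[-\pi,\pi]$ by $\tan(\gamma/2)=\epsilon\tan(\xi/2)$. Then $d\xi/V=d\gamma/\sqrt{\mu(\mu+2c)}$, and
\[
\p_\gamma\xi=\frac{\epsilon}{Q},\qquad\epsilon\p_\epsilon\xi=-\frac{\epsilon\sin\gamma}{Q},\qquad Q=\epsilon^2\cos^2\frac\gamma2+\sin^2\frac\gamma2\asymp(\epsilon+|\gamma|)^2 .
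\]
Also $\dist(\xi,\pi)\lesssim\epsilon/(\epsilon+|\gamma|)$, and $\epsilon\p_\epsilon\gamma=\sin\gamma$ at fixed $\xi$. Differentiating these formulas gives all the remaining claims with $\gamma$ in place of $\alpha$. Finally,
\[
\alpha=2\pi\int_0^\gamma\frac{d\theta}{d\xi}\,d\gamma\Big/\int_{-\pi}^{\pi}\frac{d\theta}{d\xi}\,d\gamma .
\]
The integrand is bounded below and is of class $\mathcal S^0$ in $\gamma$. Hence $\alpha$ is of class $\mathcal S^1$ in $\gamma$, with $\alpha_\gamma\asymp1$. The same holds for the inverse function, and the chain rule transfers the estimates to $\alpha$.
\end{proof}

Expand $\varphi(\Theta)=\sum\varphi_me^{im\alpha}$ and $w(\Theta)/\Theta_\alpha=\sum B_ne^{in\alpha}$. The $n$th Fourier coefficient of a function $F$ is at most $|n|^{-j}\|\p_\alpha^jF\|_{L^1}$. Taking $j=0,3$ for the first expansion and $j=0,3,5$ for the second, we get, for $i\le3$,
\begin{equation}\label{coef}
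|D^i\varphi_m|\lesssim\frac{\rho\Lambda}{\jb{m\rho}^3}\quad(m\ne0),\qquad
|D^iB_n|\lesssim\frac{\|w\|\Lambda}{\rho\jb n^3\jb{n\rho}^2}.
\end{equation}

\begin{lem}\label{lem.k}
We have $|k_v(s)[w,\varphi]|\lesssim\|w\|\jb s^{-2}\log^2(2+s)$. The map $v\mapsto\jb{\varphi,f_v}$ is $C^1$ on a $C^{10}$-neighborhood of each simple function, and its derivative at that function is $\hat k_v(0)[\,\cdot\,,\varphi]$.
\end{lem}
\begin{proof}
Let $\lambda=-v'(\theta_s)\asymp\sqrt\mu$. The locked part of \eqref{k} is
\begin{equation}\label{klocked}
\int_{\omega_-}^{\omega_+}e^{-\lambda s}\varphi'(\theta_s)w(\theta_s)\,g\,d\omega=O(\|w\|\jb s^{-2}).
\end{equation}
A piece with cutoff function $\Xi$ contributes
\begin{equation}\label{kpiece}
k^\rho(s)[w,\varphi]=\sum_{m\neq0}\int im\,\varphi_mB_{-m}e^{im\Omega s}\,\Xi g\,d\omega=O\big(\|w\|\rho^2\Lambda^2\jb{\rho s}^{-3}\big),
\end{equation}
by \eqref{coef} and three integrations by parts in $\nu$. Summation gives the first claim.

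For fixed $\omega$, the average $A=\int\varphi\,df_v$ is continuous in $v$. If $\omega\ne\omega_\pm$, its derivative in the direction $w$ is
\begin{equation}\label{static}
\varphi'(\theta_s)w(\theta_s)/\lambda\quad\text{(locked)},\qquad-\int(\varphi-A)\frac wV\,df_v\quad\text{(drifting)}.
\end{equation}
Both expressions are $O(\|w\|(1+\mu^{-1/2}|\log\mu|))$, and so are uniformly integrable against $g$. Along a segment $v+tw$, the function $\omega_+$ is convex in $t$ and $\omega_-$ is concave. Thus almost every $\omega$ equals $\omega_\pm$ for only finitely many $t$. Integrating in $t$ and using Fubini's theorem shows that the map is $C^1$, and that its derivative is the $g$-integral of \eqref{static}. The drifting expression equals $-\Omega^{-1}\sum_{m\ne0}\varphi_mB_{-m}$. The Laplace transforms of \eqref{klocked} and \eqref{kpiece} give the same integrands as $p\downarrow0$.
\end{proof}

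\subsection{The nonlinear estimate}
Let $f$ solve $\p_tf+\p_\theta\{(\omega+v+w(t,\theta))f\}=0$ with $f(0)=f_0$.

\begin{prop}\label{prop}
Fix $2<\beta<3$ and $M$. There are $\eta_0>0$, independent of $\varphi$, and a bounded positive nondecreasing function $\varpi$ with $\varpi(0+)=0$, such that the following holds. For $0<\eta\le\eta_0$ and $L\ge1$ there is $T$ such that
\[
\Big|\jb{\varphi,f(t)-f_v}-\int_0^Lk_v(s)[w(t-s),\varphi]\,ds\Big|\le\big(\varpi(1/L)+\varpi(\eta+\eps)\big)\,\eta t^{-\beta}
\]
whenever $t\ge T$, $\|w(\tau)\|\le\eta\jb\tau^{-\beta}$ on $[0,t]$, $f_0$ is $M$-regular, and $d(f_0,f_v)\le\eps$.
\end{prop}

The proof occupies the rest of this section. Call an error \emph{negligible} if it is $o(t^{-\beta})$ for fixed $\eta$ and $L$, uniformly in the other data. Such errors are absorbed by increasing $T$. Put
\[
\delta=(3-\beta)/5,\qquad\rho_t=t^{-1+\delta}.
\]
For $\tau\in[t/2,t]$ we have $\|w(\tau)\|=o(\rho_t^2)$. We treat separately the locked frequencies with $\mu\ge\rho_t^2$, the pieces with $\rho\ge\rho_t$, and the remaining \emph{edge} frequencies, for which $\mu\lesssim\rho_t^2$. Characteristics are lifted to $\R$.

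\subsection{Locked oscillators}
Let $\mu\ge\rho_t^2$. Let $Z$ be the arc $\{v'>0\}$ with $c\rho_t$-neighborhoods of its endpoints removed. For small $c$, we have $v'\gtrsim\rho_t$ on $Z$, and $Z$ contains the $c\rho_t$-neighborhood of $\theta_u(\omega)$.

We first discard the characteristics that stay in $Z$ throughout $[t/2,3t/4]$. By (R2), it suffices to consider those starting on one nondecreasing curve. Suppose that two of them, with frequencies $\omega<\omega'$, stay in the same lift of $Z$. Their difference $\Delta$ lies in $[0,2\pi]$ and satisfies $\dot\Delta\ge\omega'-\omega+c'\rho_t\Delta$. Hence $\omega'-\omega\lesssim\exp(-c''t^\delta)$. Only $O(t)$ lifts can be reached, so the discarded mass is negligible.

Every other characteristic is at distance at least $c\rho_t$ from $\theta_u$ at some time in $[t/2,3t/4]$. Note that $|V|\asymp\dist(\theta,\theta_s)\dist(\theta,\theta_u)$ and $\dist(\theta_s,\theta_u)\asymp\sqrt\mu$. For large $C$, consider the set
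\[
\dist(\theta,\theta_u)\ge c\rho_t,\qquad\dist(\theta,\theta_s)\ge C\eta t^{-\beta}\mu^{-1/2}.
\]
On this set $|w|\le|V|/2$, so the motion is from the source toward the sink with speed at least $|V|/2$. The integral of $1/|V|$ over the set is $O(\mu^{-1/2}\log t)=o(t)$. Therefore $y=\theta-\theta_s$ satisfies $|y|\le C\eta t^{-\beta}\mu^{-1/2}$ modulo $2\pi$ on $[t-L,t]$. There
\[
\dot y=-\lambda y+w(\tau,\theta_s)+O(t^{-2\beta}/\mu),
\]
and consequently
\[
\varphi(\theta(t))-\varphi(\theta_s)=\int_0^Le^{-\lambda s}\varphi'(\theta_s)w(t-s,\theta_s)ds
+O\big(e^{-\lambda L}\eta t^{-\beta}\mu^{-1/2}+Lt^{-2\beta}\mu^{-1}\big).
\]
After integration in $\omega$, the main term gives the corresponding part of \eqref{klocked}. The error is $O(\eta t^{-\beta}/L)$ plus a negligible term.

\subsection{The edges}
Consider $E=\{|\omega-\omega_+|\le C\rho_t^2\}$. Its contribution to $\int_0^Lk_v(s)[w(t-s),\varphi]ds$ is at most $C_L\rho_t^2t^{-\beta}$, which is negligible. Put $q=v-\min v+\rho_t^2$. Since $|\varphi-\varphi(\theta_+)|\lesssim\sqrt q$, it suffices to prove
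\begin{equation}\label{edge}
\int_E\int_\T\sqrt q\,f(t,d\theta,\omega)\,d\omega\lesssim t\rho_t^4\log^4t=o(t^{-\beta}).
\end{equation}
The same bound for $f_v$ is the special case $w=0$, $f_0=f_v$.

Let $\theta(\tau,\omega)$, $\omega\in E$, start on a nondecreasing curve of increment at most $2\pi$. On $J=[t-1/\rho_t,t]$ we have $\dot\theta=q+O(\rho_t^2)$. Since $|v'|/q\lesssim1/\rho_t$, it follows that $\frac d{d\tau}\log q(\theta)=v'(\theta)+O(\rho_t)$. The variational equation gives, for almost every $\omega$,
\[
\p_\omega\theta(t)\ge\int_J\exp\Big(\int_\tau^t\p_\theta(v+w)\,ds\Big)d\tau\gtrsim q(\theta(t))\int_J\frac{d\tau}{q(\theta(\tau))}.
\]
We have $|\dot\theta|\lesssim q$ and $\int_\T q^{-1}d\theta\asymp1/\rho_t$, so the characteristic makes $O(1)$ turns during $J$. As $\int_\T q^{-1/2}d\theta\lesssim\log t$,
\[
\int_J\sqrt q\,d\tau=\int_J\frac{\dot\theta}{\sqrt q}\,d\tau+O(1)\lesssim\log t .
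\]
By H\"older's inequality, $\int_Jq^{-1}\ge|J|^3(\int_J\sqrt q)^{-2}$. Thus
\begin{equation}\label{twist}
\p_\omega\theta(t)\gtrsim q(\theta(t))\,\rho_t^{-3}\log^{-2}t .
\end{equation}

On $[2^j,2^{j+1}]$ we have $|\dot\theta|\lesssim\dist(\theta,\theta_+)^2+(\rho_t+2^{-j})^2$, which allows $O(1+2^j\rho_t)$ turns. Hence the range of $\theta(t,\cdot)$ on $E$ has length $O(t\rho_t)$. By \eqref{twist},
\[
\int_E\sqrt{q(\theta(t,\omega))}\,d\omega\lesssim\rho_t^3\log^2t\int_{\rm range}\frac{d\theta}{\sqrt q}\lesssim t\rho_t^4\log^3t .
\]
With (R2), this proves \eqref{edge} on the locked side. On the drifting side, discard $\mu\le t^{-3}$ and divide the rest into $O(\log t)$ dyadic intervals in $\mu$. On each of them (R1) gives $\int_\T\sup_\omega f_0\,d\theta\lesssim M$, and we apply the last estimate to constant initial curves.

\subsection{Drifting oscillators}
Fix a piece with $\rho\ge\rho_t$. Introduce
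\[
\sigma=\rho\tau,\qquad S=\rho t\ge t^\delta,\qquad H=\rho^{\beta-3}\ge1 .
\]
Fix an initial phase $\theta_0$, independent of $\nu$. For $1\le\sigma\le S$, write the angle of its characteristic as $\alpha=\nu\sigma+a(\sigma,\nu)$. By Lemma~\ref{lem.angle},
\begin{equation}\label{late}
\p_\sigma\alpha=\nu+\tilde B(\sigma,\alpha,\nu),\qquad\tilde B=\frac{w(\sigma/\rho,\Theta)}{\rho\,\Theta_\alpha}\in\eta\rho^{\beta-2}\sigma^{-\beta}\mathcal S^2 .
\end{equation}

\begin{lem}\label{lem.a}
If $\eta_0$ is small, then, uniformly in $\theta_0$ and for $1\le\sigma_1\le\sigma\le S$,
\[
|Da|\le C_0,\qquad|D^2a|^2+|D^3a|\lesssim H\sigma^{4-\beta},\qquad|a(\sigma)-a(\sigma_1)|\lesssim\sigma_1^{1-\beta}.
\]
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{at1}
|Da|\lesssim1,\qquad|D^2a|\lesssim\Lambda,\qquad|D^3a|\lesssim H\qquad\text{at }\sigma=1 .
\end{equation}
For $\rho=1$ this follows from Gronwall's inequality. For $\rho<1$, the function $\tilde B$ is too large at early times, and we first remove the perturbation at $\theta_+$. Let $\theta_++y(\tau)$ be the characteristic with frequency $\omega_+$ and $y(1/\rho)=0$. Since $|\dot y|\lesssim y^2+\eta\jb\tau^{-\beta}$ and $\beta>2$, a continuity argument backward in time gives $|y|\lesssim\eta\jb\tau^{1-\beta}$ on $[0,1/\rho]$.

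The variable $\theta-y$ obeys the original equation with $w$ replaced by
\[
\tilde w=v(\cdot+y)-v+w(\tau,\cdot+y)-\dot y .
\]
Here $\|\tilde w\|\lesssim\eta\jb\tau^{1-\beta}$ and $\tilde w(\tau,\theta_+)=0$. For $0\le\sigma\le1$, let $\alpha$ denote the angle of $\theta-y$. It agrees with the previous angle at $\sigma=1$. By Lemma~\ref{lem.angle}, $\p_\sigma\alpha=\nu+B^\circ(\sigma,\alpha,\nu)$, where
\[
B^\circ\in e(\sigma)\mathcal S^1,\qquad e(\sigma)=\eta\rho^{\beta-2}(\rho+\sigma)^{1-\beta},\qquad\int_0^1e\,d\sigma\lesssim\eta,\qquad(\rho+\sigma)e\le\eta .
\]
Write $\ell=\ell(\alpha(\sigma))$ and $Y=\ell(\alpha(0))+\sigma$. Gronwall's inequality, applied forward and backward, gives $\ell\lesssim Y\lesssim\ell+\sigma$.

Let $\rho\le s\le1$. For $\sigma\in[s,2s]$ we have $\p_\sigma\alpha\ge1/4$ whenever $\ell\le2s$, if $\eta_0$ is small. Each point of the lifted set $\{\ell\le2s\}$ is therefore crossed at most once, and $\alpha$ stays in an interval of bounded length. It follows that
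\begin{equation}\label{pass}
\int_s^{\min(2s,1)}\ell^{-1}d\sigma\lesssim\Lambda,\qquad\int_s^{\min(2s,1)}\ell^{-2}d\sigma\lesssim\rho^{-1}.
\end{equation}

Put $\alpha_i=D^i\alpha$. Since $y$ does not depend on $\nu$, Lemma~\ref{lem.angle} gives $|\alpha_i(0)|\lesssim\ell(\alpha(0))$. Each $\alpha_i$ solves a linear equation with coefficient $\p_\alpha B^\circ=O(e)$. For $i=1,2,3$ the source terms are bounded by multiples of
\[
1+e\ell,\qquad eY^2/\ell,\qquad e\,(Y^3/\ell^2+|\alpha_2|Y/\ell),
\]
respectively. The first gives $|\alpha_1|\lesssim Y$, which was used in the other two. Now use $Y\lesssim\ell+\sigma$ and \eqref{pass}, and sum over dyadic $s\in[\rho,\sigma]$:
\[
|\alpha_2|\lesssim Y+\sum_s\rho^{\beta-2}s^{3-\beta}\Lambda\lesssim\Lambda Y,\qquad
|\alpha_3|\lesssim\Lambda^2+\sum_s\rho^{\beta-3}s^{4-\beta}\lesssim H .
\]
This proves \eqref{at1}.

For $\sigma\ge1$, differentiate \eqref{late}. The coefficient $\p_\alpha\tilde B$ is integrable in $\sigma$. The sources in the equations for $Da$, $D^2a$, and $D^3a$ are bounded in turn by multiples of
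\[
\sigma^{1-\beta},\qquad\sigma^{2-\beta},\qquad\sigma^{1-\beta}|D^2a|+H\sigma^{3-\beta}.
\]
Hence $|Da|\lesssim1$, $|D^2a|\lesssim\Lambda+\sigma^{3-\beta}$, and $|D^3a|\lesssim H\sigma^{4-\beta}$. Since $\Lambda^2\lesssim H$ and $6-2\beta\le4-\beta$, the first two claims follow. The third follows by integrating \eqref{late}.
\end{proof}

We may assume $C_0\ge1$. Let $A(\nu)$ be supported in the piece and bounded in $C^3$. For an integer $j\ne0$ and $X\in\R$, consider
\[
\mathcal O_j(\sigma,X)=\Big|\int_\T\int A(\nu)f_0(\theta_0,\omega)\,e^{i(X\nu+ja(\sigma,\nu))}d\nu\,d\theta_0\Big| .
\]

\begin{lem}\label{lem.osc}
We have
\begin{align}
\mathcal O_j&\lesssim|j|H\sigma^{4-\beta}|X|^{-3}&&\text{if }|X|\ge2C_0|j|,\label{osc1}\\
\mathcal O_j&\lesssim\min\big\{1,(|j|H^{1/3}/|X|)^{\beta-1}\big\}&&\text{for all }X.\label{osc2}
\end{align}
\end{lem}
\begin{proof}
Let $G=Af_0$. By (R1), $\int_\T\|G\|_{W^{3,1}(d\nu)}d\theta_0\lesssim1$. For $|X|\ge2C_0|j|$ put $u=(1+jDa/X)^{-1}$. By Lemma~\ref{lem.a}, $|u|\le2$ and $|Du|+|D^2u|\lesssim|j/X|H\sigma^{4-\beta}$. Two integrations by parts replace $G$ by
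\[
-X^{-2}\big(u^2D^2G+3u\,Du\,DG+D(u\,Du)\,G\big).
\]
The last two terms satisfy the bound in \eqref{osc1}. So does the first, after one more integration by parts.

For \eqref{osc2} we may assume $|X|\ge2C_0|j|H^{1/3}$. Let $\sigma_1=\min(\sigma,|X|H^{-1/3})$. Replacing $a(\sigma)$ by $a(\sigma_1)$ costs $O(|j|(H^{1/3}/|X|)^{\beta-1})$. Estimate \eqref{osc1} at time $\sigma_1$ gives the same bound, and $|j|\le|j|^{\beta-1}$.
\end{proof}

We can now finish the proof of Proposition~\ref{prop}. The piece contributes
\[
\sum_{m\ne0}\iint\varphi_me^{im\alpha(S)}f_0\,d\theta_0\,\Xi g\,d\omega
\]
to $\jb{\varphi,f(t)-f_v}$, because the term $m=0$ cancels with $f_v$. Write $\tilde B=\sum\tilde B_ne^{in\alpha}$. By \eqref{late},
\begin{equation}\label{duh}
e^{im\alpha(S)}=e^{im(\nu S+a(1))}+\sum_n\int_1^Sim\tilde B_n\,e^{i(X\nu+ja(\sigma))}d\sigma,\qquad X=mS+n\sigma,\quad j=m+n .
\end{equation}
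We estimate the resulting terms in four groups. Recall that $S\ge t^\delta$, that $\Lambda\lesssim\log t$, and that only $O(\log t)$ dyadic pieces are under consideration.

\emph{The initial term.} By \eqref{coef} and \eqref{osc1}, the first term in \eqref{duh} contributes at most $C\rho^3\Lambda HS^{-3}=C\Lambda t^{-\beta}S^{\beta-3}$. The sum over the pieces is negligible.

\emph{The terms with $j=0$.} These do not depend on $\theta_0$. They add up to exactly
\[
\int_0^{t-1/\rho}k^\rho(s)[w(t-s),\varphi]\,ds .
\]
The range $s\le L$ is the required main term. By \eqref{kpiece}, the remainder, summed over the pieces, is at most a multiple of
\[
\eta t^{-\beta}\sum_\rho\rho\Lambda^2\jb{\rho L}^{-2}+t^{-3}\sum_\rho\rho^{\beta-2}\Lambda^2 .
\]
The two sums come from $s\le t/2$ and $s\ge t/2$, respectively. The first tends to $0$ as $L\to\infty$, and the second converges.

For $j\ne0$, \eqref{coef} bounds the $(m,n)$ term by a multiple of
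\begin{equation}\label{mn}
\eta\rho^{\beta+1}\Lambda^2\,\frac{|m|}{\jb{m\rho}^3\jb n^3\jb{n\rho}^2}\int_1^S\sigma^{-\beta}\mathcal O_j(\sigma,X)\,d\sigma,
\end{equation}
with amplitudes $A$ uniformly bounded in $C^3$. Call $\sigma$ an \emph{echo time} if $mn<0$ and $\frac12|m|S\le|n|\sigma\le2|m|S$.

\emph{Times that are not echo times.} Here $|X|\ge|m|S/2$. If $|X|<2C_0|j|$, then $|n|\gtrsim|m|S$, since $S$ is large. Thus \eqref{osc1} and the trivial bound give
\[
\mathcal O_j\lesssim\big(|j|H\sigma^{4-\beta}+|n|^3\big)(|m|S)^{-3}.
\]
Insert this in \eqref{mn} and sum over $m$ and $n$. Since $\rho H\le1$, the result is at most a multiple of
\[
\rho^\beta\Lambda^3S^{-3}\Big(1+\int_1^S\sigma^{4-2\beta}d\sigma\Big)\lesssim t^{-\beta}\Lambda^3\big(S^{\beta-3}\log S+S^{2-\beta}\big).
\]
The sum over the pieces is negligible.

\emph{Echo times.} Here $\sigma\asymp|m|S/|n|$ and $|j|\le3|n|$. By \eqref{osc2} and $\beta>2$, we have $\int\mathcal O_jd\sigma\lesssim|j|H^{1/3}/|n|\lesssim H^{1/3}$. The sum of \eqref{mn} over $m$ and $n$ is therefore at most a multiple of
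\begin{equation}\label{echo}
\eta t^{-\beta}\rho\Lambda^2H^{1/3}\sum_{m,n\ne0}|m|^{1-\beta}\frac{|n|^{\beta-3}}{\jb{n\rho}^2}\lesssim\eta t^{-\beta}\Lambda^2\rho^{2(3-\beta)/3}.
\end{equation}
This is summable over all pieces, so the echoes are $O(\eta t^{-\beta})$.

It remains to show that the constant here tends to $0$ with $\eta+\eps$. Since \eqref{echo} provides a summable majorant, it suffices to consider one piece and one pair $(m,n)$. On a fixed piece, $a(\sigma)$ differs from the angle of $\theta_0$ by $O(\eta)$, because $\int\|w\|d\tau\lesssim\eta$. Also $\int e^{ij\alpha}df_v=0$, and $A$ contains the factor $g$. Hence
\[
\mathcal O_j\le C_{\rho,m,n}\min\{\eta+\eps,|X|^{1-\beta}\}.
\]
The integral of the right-hand side over $X\in\R$ tends to $0$ with $\eta+\eps$. This proves Proposition~\ref{prop}.\qed

\section{Nonlinear stability}\label{sec.nonlinear}

We remove the neutral mode by choosing the speed of the frame. Fix a real bounded linear functional $\af$ on $\mathcal X$ with $\af(\e)=-1$, and put $\N(s)u=\M(s)(u-\af(u)\one)$.

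\begin{lem}\label{lem.mod}
A PLS is linearly stable if and only if $\mathrm{Id}-\widehat\N(p)$ is invertible for all $\Re p\ge0$.
\end{lem}
\begin{proof}
By compactness, invertibility is equivalent to injectivity. For $p\ne0$, \eqref{rot} gives
\[
(\mathrm{Id}-\widehat\N(p))u=\LL(p)\big(u-\af(u)\e/p\big).
\]
The map $u\mapsto u-\af(u)\e/p$ is invertible unless $p=-1$. For $p=0$ the operator is $u\mapsto\LL(0)u+\af(u)\widehat\M(0)\one$. Since $\LL(0)\e=0$ and $\af(\e)\ne0$, it is injective exactly when the last two conditions of Definition~\ref{df.stable} hold.
\end{proof}

We use the operator-valued Paley--Wiener lemma \cite{Pru93}: if $\N\in L^1(\R^+;B(\mathcal X))$ and $\mathrm{Id}-\widehat\N(p)$ is invertible for all $\Re p\ge0$, then there is $\mathcal R\in L^1(\R^+;B(\mathcal X))$ with $\mathcal R=\N+\N*\mathcal R=\N+\mathcal R*\N$.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $\N_L=\N1_{[0,L]}$. Invertibility is an open condition in the convolution algebra. Hence, for large $L$, the kernel $\N_L$ has a resolvent $\mathcal R_L$ with $\|\mathcal R_L\|_{L^1}\le C_1$, where $C_1$ does not depend on $L$. The transform $\widehat\N_L$ is entire and vanishes at infinity in $\Re p\ge-1$. So $\mathrm{Id}-\widehat\N_L$ is invertible for $\Re p\ge-\gamma_L$, with some $\gamma_L>0$. The Paley--Wiener lemma gives $e^{\gamma_Ls}\mathcal R_L\in L^1$.

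Work in the variable $\theta-c_*t-\psi(t)$, and put $u=\mathcal K(f-f_*)$. Define $\psi$ by $\dot\psi=\af(u)$, $\psi(0)=0$. This is a scalar differential equation with a Lipschitz right-hand side. In this frame the velocity is $\omega+v_*+w$, where $w=u-\af(u)\one$. Put $C_2=1+\|\af\|$. It suffices to prove, for all small $\eta$, that
\begin{equation}\label{boot}
\|u(t)\|<C_2^{-1}\eta\jb t^{-\beta},\qquad t\ge0 .
\end{equation}

Let $E=u-\N_L*u$, so that $u=E+\mathcal R_L*E$. Both $u$ and $E$ are bounded a priori. Suppose that \eqref{boot} holds on $[0,t)$. Apply Proposition~\ref{prop} at each node, with $\varphi$ ranging over the translates of $\Gamma$ and of its first ten derivatives. This gives
\[
\|E(\tau)\|\le\kappa\eta\tau^{-\beta}\quad(T\le\tau\le t),\qquad\kappa=C\big(\varpi(1/L)+\varpi(\eta+\eps)\big).
\]
For $t\ge2T$, splitting the convolution at $t/2$ yields
\[
\|u(t)\|\le2^\beta(1+C_1)\kappa\eta t^{-\beta}+C_Le^{-\gamma_Lt/2}.
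\]

Choose $L$ large and $\eta$ small so that $2^\beta(1+C_1)\kappa\le1/(4C_2)$ for all $\eps\le\eta$. Then there is $T_1$, independent of $\eps$, such that the last bound is at most $\frac12C_2^{-1}\eta\jb t^{-\beta}$ for $t\ge T_1$. Thus \eqref{boot} cannot fail for the first time after $T_1$. By continuous dependence on the data, it holds on $[0,T_1]$ if $\eps$ is small. This proves \eqref{boot}. The assertion about general $\varphi$ follows from another application of Proposition~\ref{prop}.
\end{proof}

Stable states survive perturbations of the model.

\begin{lem}\label{lem.persist}
Let $f_*$ be a linearly stable PLS. Let $\tilde\Gamma$ be close to $\Gamma$ in $C^\infty$, and let $\sup_x\|\tilde W(x,\cdot)-W(x,\cdot)\|_{L^1}$ be small. Then the model defined by $\tilde\Gamma$ and $\tilde W$ has a linearly stable PLS close to $f_*$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem.k}, the map $(v,c)\mapsto(v+c\one-\mathcal Kf_v,\af(v-v_*))$ is $C^1$ on $\mathcal X\times\R$ near $(v_*,c_*)$. Its derivative there is $(u,c)\mapsto(\LL(0)u+c\one,\af(u))$. This Fredholm operator of index zero is injective, since $\one=\LL(0)\one+\widehat\M(0)\one$ is not in the range of $\LL(0)$. The implicit function theorem gives a solution of the perturbed equation. The equation itself shows that the solution is close to $v_*$ in $C(I;C^\infty)$, so it defines a PLS.

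For each fixed $s$, \eqref{k} shows that $\M(s)$ depends continuously on $(v_*,\Gamma,W)$ in operator norm. By Lemma~\ref{lem.k} and dominated convergence, $\N$ depends continuously on them in $L^1$. Now apply Lemma~\ref{lem.mod}, after rescaling $\af$ by a factor close to $1$.
\end{proof}

\section{Linear stability}\label{sec.linear}

In this section and the next, $W$ is symmetric, $g$ is even and nonincreasing on $\R^+$, and $g(\omega)<g(0)$ for $\omega\ne0$. The inner product of $L^2(I)$ is denoted by $(\cdot,\cdot)$.

\subsection{Sinusoidal coupling}
Let $\Gamma=\sin$ and $r(x)=\jb{e^{i\theta},f(x)}$. Then $\mathcal Kf=\Im(he^{-i\theta})$ with $h=K\W r$. The PLSs with $c_*=0$ correspond to the continuous, nowhere vanishing solutions of
\begin{equation}\label{sc}
h=K\W r,\qquad r=F(|h|)\frac h{|h|},\qquad F(R)=R\int_{-1}^1g(Ru)\sqrt{1-u^2}\,du .
\end{equation}
We have $F<1$, $F'(0)=\pi g(0)/2$, and $0<F'(R)<F(R)/R$ for $R>0$. Equation \eqref{sc} says that $r$ is a critical point of
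\[
\mathcal E[r]=\int_I\int_0^{|r(x)|}F^{-1}(u)\,du\,dx-\frac K2(\W r,r).
\]

We compute the response as in \cite{OA08,DFG18}. The flow of $\omega+c+\Im(he^{-i\theta})$ consists of M\"obius maps. It therefore preserves the family of measures with moments $\int e^{im\theta}df=z^m$, $m\ge1$, and
\[
\dot z=i(\omega+c)z+\tfrac12(h-\bar hz^2).
\]
For $h=R>0$ and $c=0$, the measure $f_v$ belongs to this family, with
\[
z=\frac R{s+\Sigma},\qquad\Sigma=\sqrt{s^2+R^2}=s+Rz,\qquad s=-i\omega .
\]
Functions of $s$ are understood as boundary values from $\Re s>0$. The linearized equation is
\begin{equation}\label{dz}
\delta\dot z=-\Sigma\,\delta z+\tfrac12(\delta h-z^2\,\overline{\delta h})+icz .
\end{equation}
Since $g$ is even, perturbations of $h$ in the directions $h$ and $ih$ produce perturbations of $r$ in the same directions. The respective transfer functions are
\begin{equation}\label{chi}
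\chi^\pm(p)=\int\frac{(1\mp z^2)\,g\,d\omega}{2(p+\Sigma)}
=2\int_0^R\frac{m^\pm g\,d\omega}{p+\sqrt{R^2-\omega^2}}+2\int_R^\infty\frac{p\,m^\pm g\,d\omega}{p^2+\omega^2-R^2},
\end{equation}
where $m^\pm=\frac12\Re(1\mp z^2)>0$ almost everywhere. In particular, $\chi^+(0)=F'(R)$ and $\chi^-(0)=F(R)/R$. For $R=0$ both reduce to
\[
\chi_0(p)=\frac12\int_0^\infty e^{-pt}\check g(t)dt,\qquad\check g(t)=\int e^{i\omega t}g\,d\omega .
\]
We have $\chi_0(0)=\pi g(0)/2$ and $-2\chi_0'(0)=\int_0^\infty t\check g\,dt=m_g>0$.

The next lemma is related to the spectral analysis of Mirollo and Strogatz \cite{MS07} on the complete graph. In this form it can be applied at each node separately.

\begin{lem}\label{lem.sign}
Let $\chi$ be $\chi^+$, $\chi^-$, or $\chi_0$. Then $\Im\chi(p)<0$ for $\Re p\ge0$, $\Im p>0$, and $0<\chi(p)<\chi(0)$ for $p>0$.
\end{lem}
\begin{proof}
Let $\xi>0$ and $\omega_\xi=\sqrt{R^2+\xi^2}$. By \eqref{chi} and the Plemelj formula,
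\[
\Im\chi(i\xi)=2\xi\ {\rm p.v.}\!\int_0^\infty\frac{m^\pm g\,d\omega}{\omega^2-\omega_\xi^2}.
\]
The function $(1\mp z^2)/2$ is bounded and analytic for $\Re s>0$, and real for $s>0$. It therefore equals $\frac{2s}\pi\int_0^\infty m^\pm(s^2+\omega^2)^{-1}d\omega$. It is real at $s=i\omega_\xi$, since $z$ is imaginary there. Hence the principal value above vanishes when $g$ is replaced by a constant, and
\[
\Im\chi(i\xi)=2\xi\int_0^\infty m^\pm(\omega)\frac{g(\omega)-g(\omega_\xi)}{\omega^2-\omega_\xi^2}\,d\omega<0 .
\]
The harmonic function $\Im\chi$ is continuous in the closed first quadrant, and vanishes on the real axis and at infinity. The maximum principle gives the first claim. By Hopf's lemma, $\chi'(p)<0$ for $p>0$. This gives the second claim, as $\chi(\infty)=0$.
\end{proof}

\subsection{The variational criterion}
Identify $\mathbb C$ with $\R^2$. Let $\mathsf X(p)$ be the multiplication operator that acts at $x$ as $\chi^+(p)$ along $h(x)$ and as $\chi^-(p)$ along $ih(x)$, with $R=|h(x)|$. The Hessian of $\mathcal E$ on $L^2(I;\R^2)$ is
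\[
\mathcal H=\mathsf X(0)^{-1}-K\W,\qquad\mathcal H(ir)=0 .
\]

\begin{thm}\label{thm.var}
A PLS given by \eqref{sc} is linearly stable if and only if $\mathcal H\ge0$ and $\ker\mathcal H$ is spanned by $ir$. In that case it is asymptotically stable. Every $p$ with $\Re p\ge0$ at which $\LL(p)$ is not injective is real, and a positive such $p$ exists if $\mathcal H$ has a negative direction.
\end{thm}
\begin{proof}
The range of $\widehat\M(p)$ consists of first harmonics. Thus $\LL(p)u=0$ reduces to $u=K\W\mathsf X(p)u$, with $u:I\to\mathbb C^2$. Since $W$ is bounded, $L^2$ solutions of this equation are continuous. For a solution,
\[
(u,\mathsf Xu)=K(\W\mathsf Xu,\mathsf Xu)\in\R .
\]
By Lemma~\ref{lem.sign}, this forces $u=0$ if $p$ is not real. For $p>0$ the same lemma gives $\mathsf X(p)^{-1}-K\W>\mathcal H$. So there is no nonzero solution if $\mathcal H\ge0$.

If $\mathcal H$ has a negative direction, then the top eigenvalue of the compact self-adjoint operator $K\mathsf X(p)^{1/2}\W\mathsf X(p)^{1/2}$ exceeds $1$ at $p=0$. It tends to $0$ as $p\to\infty$, so it equals $1$ at some $p>0$.

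The map $\mathsf X(0)$ identifies $\ker\LL(0)$ with $\ker\mathcal H$, and sends $\e$ to $-ir$. It remains to show that the last condition of Definition~\ref{df.stable} always holds. By \eqref{dz}, $\widehat\M(0)\one$ corresponds to $K\W(iN h/|h|)$, where
\[
N=\int\frac z\Sigma\,g\,d\omega=2\int_0^1g(Ru)\,du-2\int_0^\infty g(R\cosh u)e^{-u}du>0 .
\]
The range of $\mathrm{Id}-K\W\mathsf X(0)$ is orthogonal to $ir$, whereas $(K\W(iNh/|h|),ir)=\int_IN|h|\,dx>0$.
\end{proof}

Call $W\ge0$ \emph{connected} if $\int W(x,y)dy>0$ for every $x$, and $\int_{A\times A^c}W>0$ whenever $A$ and $A^c$ have positive measure. By Jentzsch's theorem, the largest eigenvalue $\zeta$ of $\W$ is then simple, with a continuous eigenfunction $\Phi>0$. We normalize it by $(\Phi,\Phi)=1$.

\begin{thm}\label{thm.allK}
Let $W\ge0$ be connected and let $K>K_c$. For $\Gamma=\sin$, equation \eqref{sc} has exactly one positive solution $h$, and the corresponding PLS is asymptotically stable. An asymptotically stable PLS also exists for all coupling functions close to $\sin$ and all kernels, symmetric or not, close to $W$, in the sense of Lemma~\ref{lem.persist}.
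\end{thm}
\begin{proof}
The map $h\mapsto K\W F(h)$ is monotone. A small multiple of $\Phi$ is a subsolution, because $K\zeta F'(0)>1$. A large constant is a supersolution. Monotone iteration gives a positive solution. If $h_1,h_2$ are two such solutions and $c=\min h_1/h_2<1$, then $h_1\ge K\W F(ch_2)>ch_2$ everywhere. This contradiction proves uniqueness.

On imaginary perturbations $iu$, the Hessian is $h/r-K\W$. Its quadratic form is
\[
\frac K2\iint W(x,y)r(x)r(y)\Big(\frac{u(x)}{r(x)}-\frac{u(y)}{r(y)}\Big)^2dx\,dy .
\]
This is nonnegative and vanishes only on multiples of $r$. On real perturbations the Hessian is $1/F'(h)-K\W$. It is strictly positive, since $1/F'(h)>h/r$. Now apply Theorem~\ref{thm.var}, Lemma~\ref{lem.persist}, and Theorem~\ref{thm.main}.
\end{proof}

\section{The onset of synchronization}\label{sec.onset}

The neighborhood of the sine in Theorem~\ref{thm.allK} depends on $K$. We now fix $\Gamma(\theta)=\sin\theta+b\sin2\theta$ and let $K\downarrow K_c$.

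\begin{thm}\label{thm.daido}
Let $W\ge0$ be connected. There is $b_0>0$ such that, for every $b\in(-b_0,0)$ and every $K>K_c$ sufficiently close to $K_c$, equation \eqref{MF} has an asymptotically stable PLS. Its order parameter $r(x)=\jb{e^{i\theta},f_*(x)}$ satisfies \eqref{daido} uniformly in $x$.
\end{thm}

\subsection{The response in a weak field}
Consider $v=-h_1\sin\theta-h_2\sin2\theta$, where $h_1=R$, $h_2=\kappa R$, and $|\kappa|\le R\le1/8$. This field is simple. Put $F_m(h_1,h_2)=\jb{\cos m\theta,f_v}$ and
\[
\chi^+_{mn}(p)=\hat k_v(p)[-\sin n\theta,\cos m\theta],\qquad\chi^-_{mn}(p)=\hat k_v(p)[\cos n\theta,\sin m\theta].
\]
By the symmetry $(\theta,\omega)\mapsto(-\theta,-\omega)$, the sine moments of $f_v$ vanish, and so do the responses of the other two parities. By Lemma~\ref{lem.k}, $\p F_m/\p h_n=\chi^+_{mn}(0)$.

\begin{lem}\label{lem.weak}
Uniformly for $\Re p\ge0$,
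\begin{equation}\label{weak1}
\begin{gathered}
\chi_{11}^\pm=\chi_0(p)+O(R^2+|\kappa|),\qquad\chi^\pm_{21}=O(R),\qquad\chi^\pm_{12},\chi^\pm_{22}=O(1),\\
\chi^-_{10}=\tfrac12m_gR+O(R|p|+R^2+|\kappa|),\qquad\chi^-_{20}=O(R^2+|\kappa|).
\end{gathered}
\end{equation}
As $R\to0$ and $p/R\to0$,
\begin{equation}\label{weak2}
\begin{gathered}
\chi^+_{11}=\chi_0(p)+O(R^2)+o(|\kappa|),\qquad\chi^+_{21}=\tfrac12m_gR+o(R),\\
\chi^+_{12}\to\tfrac83g(0),\qquad\chi^+_{22}\to\pi g(0).
\end{gathered}
\end{equation}
\end{lem}
\begin{proof}
\emph{Dependence on $\kappa$.} By scaling, $\chi^\pm_{mn}(p)=\int_0^\infty e^{-tp/R}\tilde k(t)dt$, where $\tilde k$ is the kernel \eqref{k} for the field $v/R$ and the weight $g(R\,\cdot)$. We claim that $\p_\kappa^j\tilde k$, $j\le2$, are bounded in $L^1(\R^+)$ and have uniformly small tails.

Differentiate \eqref{klocked} at a fixed Morse coordinate $\xi$ of $\theta_s$. Since $|\p_\kappa^j\lambda|\lesssim\lambda$, its bound persists. Differentiate \eqref{kpiece} at fixed $\Omega$. The formulas in the proof of Lemma~\ref{lem.angle} depend smoothly on $\kappa$, and $|\p_\kappa^j\mu|\lesssim\mu$ at fixed $\Omega$. So \eqref{coef} and \eqref{kpiece} also hold for the $\kappa$-derivatives on dyadic pieces.

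The outer pieces must be summed first, since $g(R\,\cdot)$ is not uniformly integrable. For $|\Omega|\ge1$, both $\Theta$ and $\omega-\Omega$ are smooth in $(1/\Omega,\kappa)$ up to $1/\Omega=0$, where $\Theta$ is a rotation. Hence the amplitude multiplying $e^{im\Omega t}d\Omega$ is $c_mg(R\Omega)+G_m(\Omega)$. Here $c_m$ does not depend on $\kappa$, and $|\p_\kappa^j\p_\Omega^iG_m|\lesssim\jb\Omega^{-1-i}$ uniformly in $R$. Both terms decay rapidly in $m$. The first contributes $c_mR^{-1}\check g(mt/R)$. The Fourier transform of the second is $O(1+|\log|t||)$ near $0$ and decays rapidly. This proves the claim.

Consequently $\p_\kappa^j\chi^\pm_{mn}(p)$ is bounded for $j\le2$, and differs from its value at $p=0$ by $o(1)$ as $p/R\to0$.

\emph{Values at $\kappa=0$.} By \eqref{dz}, $\chi^\pm_{11}$ is given by \eqref{chi}, and
\[
\chi^\pm_{21}=\int\frac{z(1\mp z^2)}{p+\Sigma}g\,d\omega,\qquad\chi^-_{m0}=\int\frac{mz^m}{p+\Sigma}g\,d\omega .
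\]
For $\Re s>0$ we have $\Re\Sigma\ge\Re s$, $|z|\le R/(2\Re s)$, and
\[
z=\frac R{2s}(1-z^2),\qquad\frac1{p+\Sigma}=\frac1{p+s}-\frac{Rz}{(p+s)(p+\Sigma)} .
\]
If $G$ is analytic and $|G(s)|\le(\Re s)^{-N}$ for $0<\Re s\le1$, then the integral of its boundary value against $g$ is at most $C_N$. To see this, apply Taylor's formula at $x=1$ to $\int G(x-i\omega)g\,d\omega$, and move all derivatives onto $g$. We may therefore expand in $R$ under the integrals:
\[
\chi^\pm_{11}=\chi_0+O(R^2),\qquad\chi^-_{20}=O(R^2),\qquad
\chi^\pm_{21},\ \chi^-_{10}=\frac R2\int_0^\infty\check g(t)\int_0^te^{-p\tau}d\tau\,dt+O(R^3).
\]
Together with the first step, this proves \eqref{weak1}.

Formula \eqref{static} gives, at $\kappa=0$ and $p=0$,
\begin{align*}
\chi^+_{12}&=\int_{-\pi/2}^{\pi/2}g(R\sin\theta)\sin\theta\sin2\theta\,d\theta+4\int_1^\infty g(Ru)\big(u-\sqrt{u^2-1}\big)^2du,\\
\chi^+_{22}&=2\int_{-\pi/2}^{\pi/2}g(R\sin\theta)\sin^22\theta\,d\theta .
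\end{align*}
Indeed, for $\chi^+_{12}$ an integration by parts turns the drifting term into $-2z^2/R$. For $\chi^+_{22}$ that term is odd under $\theta\mapsto\pi-\theta$. The limits as $R\to0$ are $(\frac43+\frac43)g(0)$ and $\pi g(0)$.

By equality of the mixed derivatives of $F_m$, we have $\p_\kappa\chi^+_{m1}(0)=R\,\p_R\chi^+_{m2}(0)$ at $\kappa=0$. This tends to $0$ with $R$, by the last two formulas and dominated convergence. Taylor's formula in $\kappa$ and the first step now give \eqref{weak2}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.daido}}
\emph{Existence.} We solve Daido's self-consistency equations, which here read $h_1=K\W F_1$ and $h_2=Kb\W F_2$. The expansion used above gives
\[
F_1(R,0)=\tfrac\pi2g(0)R+O(R^3),\qquad F_2(R,0)=\tfrac14m_gR^2+O(R^4).
\]
Let $K=K_c(1+\eps)$, and substitute
\[
h_1=\eps(A\Phi+\eps\Psi),\qquad h_2=\eps^2bQ,\qquad A>0,\quad\Psi,Q\in C(I),\quad(\Psi,\Phi)=0 .
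\]
After division by $\eps^2$, the equations become
\begin{align*}
(\mathrm{Id}-\W/\zeta)\Psi&=A\Phi+\frac{16b}{3\pi\zeta}\W Q+o(1),\\
(\mathrm{Id}-2b\W/\zeta)Q&=\frac{m_gA^2}{2\pi g(0)\zeta}\W[\Phi^2]+o(1).
\end{align*}
By \eqref{weak2}, the errors tend to $0$ as $\eps\to0$, locally in $C^1$ with respect to $(A,\Psi,Q)$, in the region $|bQ|<A^2\Phi^2$.

Consider the limiting system. For small $b$, the second equation determines $Q=O(A^2)$, which lies in that region. The first is uniquely solvable for $\Psi$ exactly when
\[
A+\frac{8b\,m_g\int\Phi^3}{3\pi^2g(0)(1-2b)}A^2=0 .
\]
This equation has the simple positive root
\begin{equation}\label{A}
A=\frac{3\pi^2g(0)(1-2b)}{8|b|m_g\int\Phi^3}.
\end{equation}
The implicit function theorem gives a PLS for all small $\eps>0$. Since $r=F_1=\frac\pi2g(0)\eps A\Phi+o(\eps)$, formula \eqref{daido} follows.

\emph{Location of possible modes.} By Theorem~\ref{thm.main}, it remains to prove linear stability. Put $a=\eps A$. Then
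\[
R=a(\Phi+o(1)),\qquad\eps\asymp|b|a,\qquad|\kappa|\lesssim\eps .
\]
In what follows, constants do not depend on $b$, and $\eps$ is small depending on $b$; in particular, $a^2\ll\eps$. We write $\tilde o(1)$ for a quantity that tends to zero when first $\eps\to0$ and then $b\to0$. Functions on $I$ are estimated in $L^2$.

The equation $\LL(p)u=0$ splits into two systems, one for each sign:
\begin{equation}\label{sys}
u_1=K\W(\chi_{11}^\pm u_1+\chi_{12}^\pm u_2),\qquad u_2=Kb\W(\chi_{21}^\pm u_1+\chi_{22}^\pm u_2).
\end{equation}
Suppose there is a nonzero solution with $\Re p\ge0$. By \eqref{weak1}, both $u_2$ and $(\mathrm{Id}-K\chi_0(p)\W)u_1$ are $O(\eps\|u_1\|_{L^2})$. Hence $K\chi_0(p)\zeta'=1+O(\eps)$ for some eigenvalue $\zeta'$ of $\W$. The real number $1/(K_c\zeta')$ is either at least $\chi_0(0)$, or negative and bounded away from zero. By Lemma~\ref{lem.sign} and $\chi_0(\infty)=0$, we conclude that $p\to0$ as $\eps\to0$, and that $\zeta'=\zeta$.

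Since $\chi_0'(0)\ne0$ and $\zeta$ is simple, we may normalize the solution so that
\begin{equation}\label{loc}
p=O(\eps),\qquad u_1=\Phi+O(\eps),\qquad(u_1,\Phi)=1 .
\end{equation}
In particular, each system has at most a one-dimensional space of solutions, and $p/R=O(b)$.

\emph{The plus sign.} We may now use \eqref{weak2}, with $\tilde o$ in place of $o$. Pairing the second equation of \eqref{sys} with $\Phi$ and using \eqref{A}, we get
\[
(u_2,\Phi)=\tfrac12K_c\zeta b\,m_ga\int\Phi^3+\tilde o(\eps),\qquad
K\zeta(\chi^+_{12}u_2,\Phi)=-2\eps+\tilde o(\eps).
\]
Pairing the first equation with $\Phi$ gives
\[
1=1+\eps-\tfrac12K_c\zeta m_g\,p-2\eps+\tilde o(\eps).
\]
Thus $\Re p<0$, a contradiction.

\emph{The minus sign.} By the Fredholm alternative, the transposed system
\[
u_1^*=K(\chi^-_{11}\W u_1^*+b\chi^-_{21}\W u_2^*),\qquad u_2^*=K(\chi^-_{12}\W u_1^*+b\chi^-_{22}\W u_2^*)
\]
has a nonzero solution. As before, \eqref{weak1} allows us to normalize it so that $u_1^*=\Phi+O(\eps)$ and $u_2^*=O(1)$. Both $\e$ and $\widehat\M(p)\one$ belong to the minus sector, and the latter has components $(K\W\chi^-_{10},Kb\W\chi^-_{20})$. By \eqref{weak1} and \eqref{loc}, its bilinear pairing with $u^*$ is
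\[
\tfrac12K_c\zeta m_ga\,(1+\tilde o(1))\neq0 .
\]
Thus $\widehat\M(p)\one$ is not in the range of $\LL(p)$. By \eqref{rot}, this is possible only for $p=0$. At $p=0$ the system has the solution $\e$, which spans the kernel, and the argument just given verifies the last condition of Definition~\ref{df.stable}.\qed

\section{Examples}\label{sec.examples}

\subsection{Erd\H{o}s--R\'enyi and small-world graphs}
Let $g$ be as in Section~\ref{sec.linear}. The limits of the Erd\H{o}s--R\'enyi, small-world, and nearest-neighbor graphs considered in \cite{CM1} are connected and satisfy our assumptions. They have constant degree $\zeta=\int W(x,y)dy$, so $\Phi=1$. For $\Gamma=\sin$ and every $K>K_c$, the stable PLS of Theorem~\ref{thm.allK} has the constant order parameter determined by $r=F(K\zeta r)$. With a small negative second harmonic, the onset is given by \eqref{daido} with $\Phi=1$.

\subsection{Twisted states on a ring}
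Keep the same $g$. Let $\Gamma=\sin$, $K>0$, $I=\R/\mathbb Z$, and $W(x,y)=G(x-y)$, where $G$ is even with Fourier coefficients $\zeta_k$. If $K\zeta_q>2/(\pi g(0))$, there is a PLS with $h=Re^{2\pi iqx}$ and $R=K\zeta_qF(R)$. Put $s_k=(\zeta_{q+k}+\zeta_{q-k})/2$ and $d_k=(\zeta_{q+k}-\zeta_{q-k})/2$. The Hessian splits into $2\times2$ Fourier blocks. By Theorem~\ref{thm.var}, the state is asymptotically stable if
\[
s_k<\zeta_q\quad\text{and}\quad\Big(\frac1{KF'(R)}-s_k\Big)(\zeta_q-s_k)>d_k^2\qquad\text{for all }k\ne0 .
\]
For Lorentzian $g$, such states were studied within the Ott--Antonsen reduction in \cite{OWL14}.

\subsection{Coupling far from the sine}
Let $I$ be a point, $W=1$, and let $g$ be as in Section~\ref{sec.MF}. Let $\Gamma$ be any simple function with $\Gamma'(0)>0$. Then there is an asymptotically stable PLS for all large $K$.

Indeed, rescaling time gives unit coupling and the density $Kg(K\omega)$. Away from $\omega=0$, this density and its derivatives are $O(K^{-1}\omega^{-2})$. Let $v$ be near $v_*=\Gamma(-\theta)-\Gamma(0)$. By \eqref{klocked}--\eqref{static}, the map $v\mapsto\mathcal Kf_v$ converges in $C^1$, and its kernel in $L^1$, to those of a single locked oscillator with $\omega=0$. In the limit, $v_*$ is a solution, and
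\[
\widehat\M(p)w=\frac{\Gamma'(-\theta)\,w(0)}{p+\Gamma'(0)} .
\]
Thus $\LL(p)$ has a kernel only for $p=0$, and that kernel is spanned by $\e$. Functions in the range of $\LL(0)$ vanish at $\theta=0$, while $(\widehat\M(0)\one)(0)=1$. So Definition~\ref{df.stable} holds in the limit, and the proof of Lemma~\ref{lem.persist} applies.

\section{Discussion}\label{sec.discuss}

The formula \eqref{Kc} locates the point at which incoherence is lost. We have shown that beyond it, on every connected graph limit in our class, the KM has a stable partially locked state, and that its stability does not depend on the special structure of sinusoidal coupling. The square root law at the onset does depend on that structure. An arbitrarily small negative second harmonic replaces it by the linear law \eqref{daido}, in which the graph enters through $\zeta$ and $\Phi$.

Our results are local and concern the mean field equation. They do not describe global basins of attraction, or finite networks on unbounded time intervals. The stability proof in Theorem~\ref{thm.daido} uses the smallness of $b$. Finally, we required the field at each node to have one maximum and one minimum. With several, oscillators of one frequency may lock at different phases. The stationary states then form continua \cite{KP14}, and a stability theorem would have to allow the limit to vary within such a family.

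\end{document}
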